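\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\def\zz{\mathbb Z}
\def\rr{\mathbb R}
\def\al{\alpha}
\def\ka{\kappa}
\def\om{\omega}
\def\si{\sigma}
\def\ve{\varepsilon}
\def\La{\Lambda}
\def\De{\Delta}
\def\sq{\square}

\begin{document}
\title{Polyhedra with many congruent faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{monohedron} is a convex polyhedron whose faces are pairwise
congruent. Problem~B22 of Croft, Falconer and Guy asks how many faces a
monohedron can have and how they can be arranged. We solve this problem for
non-triangular faces, up to finitely many combinatorial types.
First, we show that a monohedron with pentagonal faces has a bounded number
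of faces. Next, we prove that a monohedron with sufficiently many
quadrilateral faces is a face-transitive trapezohedron. Finally, we show that
the graphs of all monohedra have bounded diameter, so monohedra cannot
approximate a ball.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
Polyhedra with congruent faces are familiar as crystals and as dice. In most
of these examples the faces are congruent because a symmetry group permutes
them transitively, and such polyhedra have long been classified. Apart from
bipyramids and trapezohedra, they have finitely many combinatorial types, see
e.g.~\cite{GS}. Much less is known when no symmetry is assumed. In this paper
we show that for non-triangular faces the symmetry is automatic, once the
number of faces is large enough.

\smallskip

Formally, a \emph{monohedron} is a three-dimensional convex polytope $P$ all
of whose faces are congruent to one $k$-gon~$F$. Mirror images of $F$ are
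allowed. Euler's formula gives $k\in\{3,4,5\}$. We say that $P$ is
\emph{isohedral} if its symmetry group is transitive on the faces.

\begin{question}[{\cite[Problem B22]{CFG}}, see~$\S$\ref{ss:fin-hist}]\label{q:main}
How many faces can a monohedron with $k$-gonal faces have, and how can these
faces be arranged?
\end{question}

For example, a \emph{trapezohedron} is a polytope combinatorially dual to an
antiprism. Its graph consists of a cycle $[v_1\ldots v_{2m}]$ and two
\emph{poles}, one joined to the even vertices and one to the odd vertices.
The duals of the uniform antiprisms are isohedral trapezohedra with $2m$
quadrilateral faces, for every $m\ge 3$.

The round sphere has similar tilings by arbitrarily many congruent pentagons,
see~\cite{LY}. One can also glue a sphere from arbitrarily many congruent flat
pentagons so that all vertices have positive curvature,
see~$\S$\ref{ss:big-intr}. Nevertheless, there are no such polyhedra.

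\begin{thm}\label{t:pent}
There is a constant $N_5$, such that every monohedron with pentagonal faces
has at most $N_5$ faces.
\end{thm}

For quadrilaterals, the round sphere has several infinite families of tilings
which are not isohedral, see~\cite{CLY}. Again, polyhedra behave differently.

\begin{thm}\label{t:quad}
There is a constant $N_4$, such that every monohedron with more than $N_4$
quadrilateral faces is an isohedral trapezohedron.
\end{thm}

Together, the two theorems answer Question~\ref{q:main} for $k=4$ and $k=5$,
with finitely many combinatorial types as possible exceptions. We do not
compute the constants, and we do not list the exceptions.

\smallskip

Triangles allow more arrangements. Eppstein~\cite{Epp} describes four infinite
families of monohedra with isosceles faces, and proves that the graphs of
monohedra with isosceles faces have bounded diameter. We remove the assumption
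on the shape of the face.

\begin{thm}\label{t:diam}
There is a constant $R$, such that the graph of every monohedron has diameter
at most~$R$.
\end{thm}

In particular, every monohedron $P$ has an edge of length at least
$\operatorname{diam}(P)/R$. If a sequence of monohedra converges to a convex
body, then a subsequence of these edges converges to a segment in its
boundary. This gives:

\begin{cor}\label{c:ball}
No strictly convex body in $\rr^3$ is a Hausdorff limit of monohedra.
\end{cor}

\subsection*{Outline of the paper}
All three theorems are proved by studying a sequence of monohedra with a
growing number of faces. Section~\ref{s:seq} contains the general estimates
for such sequences. In Section~\ref{s:shape} we use them to find the limiting
shape of the face. Theorems~\ref{t:pent},~\ref{t:quad} and~\ref{t:diam} are
then proved in Sections~\ref{s:pent},~\ref{s:quad} and~\ref{s:tri}. Besides
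basic convexity, we use only the formula for the mean width of a polytope,
Cauchy's rigidity theorem, and the Cohn-Vossen inequality. We discuss open
questions in Section~\ref{s:big}, and earlier work in Section~\ref{s:fin}.

\subsection*{Notation}
Throughout, $P$ has $n$ faces and
\begin{equation}\label{eq:V}
V\,=\,\frac{(k-2)\,n}{2}+2
\end{equation}
vertices, and is scaled so that $F$ has diameter~$1$. Polygons have
\emph{corners} and \emph{sides}, while $P$ has \emph{vertices} and
\emph{edges}. We fix a congruence of every face with~$F$, so the corners and
sides of all faces are labeled by those of~$F$. The \emph{curvature} $\ka(v)$
is $2\pi$ minus the sum of the angles at~$v$. Recall that
$$
\deg v\ge 3,\qquad \ka(v)>0,\qquad \sum\nolimits_v\ka(v)=4\pi.
$$
For an edge $e$, let $\ell(e)$ be its length, and let $\theta(e)$ be the angle
between the outer normals of its two faces.

\section{Sequences of monohedra}\label{s:seq}

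\subsection{Conventions}\label{ss:conv}
Fix $k$ and a sequence of monohedra with $n\to\infty$. We omit the index, pass
to subsequences freely, and always assume that $n$ is large. Constants may
depend on the sequence. The letter $c$ denotes a positive constant which can
change from line to line, and $x\gg y$ means that $x/y\to+\infty$.

We compare only finitely many quantities attached to~$F$. Thus we can assume
that for any two of them, $x,y>0$, either $x=O(y)$ or $x\gg y$. In particular,
every side of $F$ is either \emph{long}, of length at least~$c$, or
\emph{short}, of length~$o(1)$. The same words apply to the edges of~$P$.

\subsection{Plan of the proofs}
A large trapezohedron has two features which we will find in general. Its two
poles carry a positive fraction of all corners, and its dihedral angles along
the long edges are close to~$\pi$. We prove these in the form of
Lemmas~\ref{l:heavy} and~\ref{l:dihedral}. We then study the graph of short
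edges, and show that the two lemmas are compatible only when $F$ is a thin
spike. After that, the proofs consist mostly of counting.

\subsection{Heavy vertices}
The \emph{type} of a vertex $v$ is the vector $\tau\in\zz_{\ge0}^k$ which
records how many times each corner of $F$ appears at~$v$. The sum $|\tau|$ of
its coordinates is the degree of~$v$.

\begin{lemma}\label{l:heavy}
Along a subsequence, there is a set $H$ of vertices such that
$$
|H|=o(n)\qquad\text{and}\qquad \sum_{v\in H}\deg v\,\ge\, cn.
$$
\end{lemma}

\begin{proof}
We can assume that for every $\tau$, the fraction of vertices of type $\tau$
has a limit $q(\tau)$. The average degree is less than~$6$, so
$\sum q(\tau)=1$. By~\eqref{eq:V}, the average type tends to
$$
\mu\,:=\,\frac{2}{k-2}\,(1,\ldots,1).
$$
Fatou's lemma gives $\sum q(\tau)\tau\le\mu$ in every coordinate.

Suppose that equality holds in all coordinates. The mean of a distribution on
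$\zz^k$ lies in the convex hull of its support. Thus $\mu$ is a convex
combination of finitely many types $\tau_i$ with $q(\tau_i)>0$. For large $n$,
all these types occur in~$P$. Then $\tau_i\cdot\varphi<2\pi$, where $\varphi$
is the vector of angles of~$F$. But the angles of $F$ add up to $(k-2)\pi$, so
$\mu\cdot\varphi=2\pi$, a contradiction.

Therefore, $\sum q(\tau)|\tau|\le|\mu|-2c$ for some $c>0$. For every fixed $M$
and large $n$, the vertices of degree greater than $M$ then have total degree
at least~$cV$. There are at most $6V/M$ of them. It remains to let $M$ grow
slowly enough with~$n$.
\end{proof}

We fix such a set $H$ from now on. Note that the maximal degree of $P$ tends
to infinity, so the smallest angle of $F$ tends to zero.

\subsection{Dihedral angles}

\begin{lemma}\label{l:dihedral}
The sum of $\theta(e)$ over all long edges is $o(n)$.
\end{lemma}

\begin{proof}
Let $\De$ be the Euclidean diameter of $P$, and let $w$ be the largest
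distance from a point of $P$ to the line through a fixed diameter. Since $P$
contains a triangle of area $w\De/2$, its surface area is at least~$w\De$.
Therefore,
$$
w\De/n\,\le\,\operatorname{area}(F)\,\le\,1.
$$
The faces at a vertex $v$ lie in a slab of thickness~$2$ orthogonal to the
diameter. The part of $P$ in this slab is a convex body inside a cylinder of
surface area $2\pi w(2+w)$. Surface area is monotone on convex bodies, so
$$
\deg v\,\le\,\frac{2\pi w(2+w)}{\operatorname{area}(F)}
\,\le\,2\pi\Bigl(2+\frac n\De\Bigr)\frac n\De\,.
$$
The maximal degree tends to infinity, and hence $\De=o(n)$. Finally, the mean
width of $P$ is equal to $\frac1{4\pi}\sum_e\ell(e)\theta(e)$, see
e.g.~\cite{Sch}, and it is at most~$\De$.
\end{proof}

The next lemma converts small values of $\theta$ into small curvature.

\begin{lemma}\label{l:flat}
Consider a closed curve on the unit sphere made of arcs of great circles,
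where the $i$-th arc runs counterclockwise around a unit vector~$\nu_i$.
Suppose two arcs have lengths $\pi-t$ and $\pi-t'$, and the remaining arcs
have total length~$\si$, where $t,t'>0$ and $\si<t+t'\le1$. Arcs of length
zero are allowed. If all $\nu_i$ are within angle $p$ of $\nu_1$, then
$$
t+t'-\si\,\le\,(t+t')\,\min\{1,p^2\}.
$$
\end{lemma}

\begin{proof}
We can assume that $p<1$. Along each of our great circles, the longitude
around $\nu_1$ increases at a rate between $\cos p$ and $1/\cos p<2$. Over
half of the circle it increases by exactly~$\pi$. The total increase along the
curve is therefore $2\pi-x+y$, where
$$
(t+t')\cos p\,\le\, x\,<\,2\qquad\text{and}\qquad
0\,\le\, y\,\le\,\si/\cos p\,<\,2.
$$
This increase is a multiple of $2\pi$, so $x=y$. Thus
$\si\ge(t+t')\cos^2p$, and the result follows.
\end{proof}

\section{The shape of the face}\label{s:shape}

In this section we prove the following result, for all $k\in\{3,4,5\}$.

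\begin{prop}\label{p:spike}
The polygon $F$ has exactly two long sides. They meet at a corner with angle
$\al\to0$, and all other angles of $F$ are $\gg\al$.
\end{prop}

\subsection{Ends and bends}
Place $F$ so that $(0,0)$ and $(1,0)$ are the endpoints of a diameter. These
two corners split the boundary into the upper and the lower \emph{chain}. Each
chain is a graph over $[0,1]$ and contains a long side. Let $h(x)$ be the
length of the vertical chord of $F$ at~$x$. This function is concave, and we
set $\om:=\max h$.

The area of $F$ is at least $\om/2$. If $F$ has an angle $\gamma$, then it
lies in a circular sector of area $\gamma/2$. Hence \emph{every angle of $F$
is at least~$\om$}, and $\om\to0$. Clearly, all long sides have
slopes~$O(\om)$.

A \emph{joint} is the part of the boundary between two consecutive long sides.
It is either a single corner or a path of short sides. The \emph{angle}
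$\angle J$ of a joint $J$ is $\pi$ minus the sum of the exterior angles at its
corners. Every corner of $J$ has angle at least $\angle J$.

The two joints which contain $(0,0)$ and $(1,0)$ are called \emph{ends}. Their
angles $\al\ge\al'$ are $O(\om)$ in absolute value, and we call them the
\emph{first} and the \emph{second} end, respectively. An end has a negative
angle when the two long sides move apart as they approach it. An end which is
a single corner is called a \emph{tip}.

All other joints are called \emph{bends}. Their angles have the form
$\pi-t_j$, where $0<t_j=O(\om)$. The exterior angles of $F$ add up to $2\pi$,
so
\begin{equation}\label{eq:ends}
\al+\al'\,=\,\sum\nolimits_j t_j\,.
\end{equation}

\subsection{The graph of short edges}
Let $G$ be the graph formed by all vertices of $P$ and all short edges. Denote
by $d(v)$ the degree of $v$ in~$G$. A \emph{leaf} is a vertex with $d(v)=1$.
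Since $\deg v\ge3$, every vertex with $d(v)\le1$ has a corner between two long
edges.

Every joint of every face lies in one connected component $K$ of~$G$. Let
$\ka(K)>0$ be the total curvature of the vertices of $K$, and let $\chi(K)\le1$
be the number of its vertices minus the number of its edges. In a joint $J$
with $r$ short sides, the angles of the corners add up to $r\pi+\angle J$.
Each edge of $K$ lies in two joints, so
\begin{equation}\label{eq:GB}
\ka(K)\,=\,2\pi\chi(K)\,-\,\sum_{J\subseteq K}\angle J\,.
\end{equation}
Denote by $b(K)$ the number of bends in this sum.

\subsection{Converging sides}

\begin{lemma}\label{l:neg}
The second end has angle $\al'<0$.
\end{lemma}

\begin{proof}
Suppose $\al'\ge0$. Then all joints have nonnegative angles. By~\eqref{eq:GB},
every component $K$ is a tree with $b(K)\le2$. Sum~\eqref{eq:GB} over all
components, and use~\eqref{eq:ends} in each face. This gives
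\begin{equation}\label{eq:index}
\sum\nolimits_K\bigl(2-b(K)\bigr)\,=\,4.
\end{equation}
We say that $K$ is \emph{regular} if $b(K)=2$, and \emph{exceptional}
otherwise. There are at most four exceptional components. Let $\si(K)$ be the
sum of the angles of the ends in~$K$.

Let $K$ be regular, with bends of angles $\pi-t$ and $\pi-t'$. Then
$$
\ka(K)\,=\,t+t'-\si(K).
$$
Walk counterclockwise around the tree~$K$. We cross long edges
$e_1,\ldots,e_m$, and pass one joint between each two consecutive crossings.
Let $u_i$ be the unit vector along $e_i$ which points away from the endpoint
we pass. Then $u_{i+1}$ is obtained from $u_i$ by a rotation around the outer
normal of the face between them, through the angle of the joint. These
rotations trace a closed curve as in Lemma~\ref{l:flat}, where we can take
$p=p(K):=\sum_i\theta(e_i)$. Hence $\ka(K)=O(\om)\,p(K)$. By
Lemma~\ref{l:dihedral}, the regular components have total curvature
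$o(\om n)$.

For an exceptional component, we have
$$
\ka(K)\,=\,\pi\bigl(2-b(K)\bigr)+O(\om)-\si(K).
$$
The total curvature is $4\pi$. By~\eqref{eq:index}, the sum of $\si(K)$ over
the exceptional components is therefore $o(\om n)$. Every tip has angle at
least $\om$, so these components contain $o(n)$ tips. A regular component
contains $O(1)$ tips, since $\si(K)<t+t'$.

Now let $G_H$ be the union of the components which meet~$H$. There are $o(n)$
of them. A corner between two long edges is a tip or a bend, so there are
$o(n)$ such corners at the vertices of~$G_H$. In particular, the forest $G_H$
has $o(n)$ leaves. The number of leaves is at least $\sum_{v\in H}(d(v)-2)$,
and thus $\sum_{v\in H}d(v)=o(n)$. At most $2d(v)$ corners at $v$ touch a
short edge. We conclude that $\sum_{v\in H}\deg v=o(n)$, which contradicts
Lemma~\ref{l:heavy}.
\end{proof}

\subsection{Diverging sides}
By Lemma~\ref{l:neg} and~\eqref{eq:ends}, we now have
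\begin{equation}\label{eq:div}
\al\,>\,\sum\nolimits_j t_j\,.
\end{equation}

\begin{lemma}\label{l:blunt}
Every corner of the second end has angle $\gg\om$.
\end{lemma}

\begin{proof}
Suppose the second end contains $(1,0)$, and let $\delta=o(1)$ be the total
length of the short sides of~$F$. Just to the left of $x=1-\delta$, the
polygon is bounded by the two long sides adjacent to this end. Since $\al'<0$,
the concave function $h$ increases there. Thus $h(x)=\om$ for some
$x\ge1-\delta$.

Suppose a corner of this end has angle $O(\om)$. The segment from this corner
to $(0,0)$ lies in $F$ and has slope $O(\om)$. Hence both sides at the corner
have slopes $O(\om)$. Since $F$ lies between the lines of these sides, we get
$h(x)=O(\om\delta)$ for all $x\ge1-\delta$, a contradiction.
\end{proof}

\begin{lemma}\label{l:nobend}
The polygon $F$ has no bends.
\end{lemma}

\begin{proof}
Suppose it has a bend. Call a long side \emph{partial} if its chain contains a
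bend. Partial sides have length at most $1-c$, while the other long sides have
length $1-o(1)$. Thus an edge which is partial in one of its faces is partial
in both. Two joints are \emph{neighbors} along a long edge $e$ if they belong
to the two faces of $e$ and contain the same endpoint of~$e$.

Suppose two ends are neighbors along a partial edge~$e$. At the other endpoint
$v$ of~$e$ both faces have bends, with angles $\pi-t$ and $\pi-t'$. We claim
that
\begin{equation}\label{eq:claim}
t=t'>\al/2,\quad\text{and both chains of $F$ contain bends.}
\end{equation}
Indeed, there is at least one more corner at $v$, and the remaining corners at
$v$ have total angle less than $t+t'<2\al=O(\om)$. By Lemma~\ref{l:blunt},
they all belong to first ends, so each has angle at least~$\al$. Hence there
is exactly one such corner~$X$, and $t+t'>\al$. By~\eqref{eq:div}, the two
bends are copies of the same bend $T$ of $F$, and $t=t'>\al/2$.

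If $T$ contains a short side, then both edges at $X$ are short. In this case
$F$ has at least three short and three long sides, which is impossible. So $T$
is a single corner, and both edges at $X$ are partial. Then $X$ is a tip with
two partial sides, which proves~\eqref{eq:claim}.

Next, suppose both neighbors of some end are ends. One of its two long sides
is partial. By~\eqref{eq:claim}, so is the other. Applying~\eqref{eq:claim} to
both sides, we find a bend with $t_j>\al/2$ on each chain. This
contradicts~\eqref{eq:div}.

Therefore, every end has a bend as a neighbor, and a component $K$ contains at
most $2b(K)$ ends. Now~\eqref{eq:GB} gives
$$
0\,<\,\ka(K)\,\le\,2\pi-b(K)\bigl(\pi-O(\om)\bigr),
$$
so $b(K)\le2$. Every component then contains at most six joints, and every
vertex has degree at most six. This contradicts Lemma~\ref{l:heavy}.
\end{proof}

\subsection{Proof of Proposition~\ref{p:spike}}
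By Lemma~\ref{l:nobend}, there are exactly two long sides, and $\al'=-\al$.
Summing~\eqref{eq:GB}, we obtain
\begin{equation}\label{eq:chi}
\sum\nolimits_K\chi(K)\,=\,2.
\end{equation}
Thus some component is a tree. It has a vertex with $d(v)\le1$, and hence a
corner between two long edges. The second end has a negative angle and cannot
be a single corner. So the first end is a tip, with angle $\al=O(\om)$. All
other corners belong to the second end, and Lemma~\ref{l:blunt} completes the
proof. \ $\sq$

\section{Pentagons}\label{s:pent}

\subsection{Sectors}\label{ss:sectors}
This subsection and the next apply to all~$k$. Denote the tip of $F$ by~$A$.
The two adjacent corners $B$ and $D$ are called \emph{shoulders}, and the
remaining $k-3$ corners are called \emph{inner}. For corners other than $A$,
we use the same letter for the corner and for its angle.

If $d(v)\ge1$, the short edges divide the corners at $v$ into $d(v)$
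\emph{sectors}, of two kinds. A \emph{closed} sector is a single inner corner.
An \emph{open} sector consists of two shoulders with $m\ge0$ tips between
them. We refer to open sectors as $BB$, $BD$ or $DD$, according to their
shoulders. In total, there are $n$ open and $(k-3)n$ closed sectors.

Since $\deg v\ge3$, the sector of a leaf is open and contains a tip. For the
same reason, a vertex with $d(v)=2$ has an open sector. Let $\xi(v)$ be the
number of closed sectors at $v$ minus the number of open sectors. Then
\begin{equation}\label{eq:sums}
\sum\nolimits_v\xi(v)=(k-4)\,n
\qquad\text{and}\qquad
\sum\nolimits_v\bigl(d(v)-2\bigr)=-4,
\end{equation}
where the second equality follows from~\eqref{eq:V}.

If a component $K$ contains $n_K$ second ends, then
$\chi(K)>-\al n_K/(2\pi)$ by~\eqref{eq:GB}. By~\eqref{eq:chi}, at most
$2+\al n/(2\pi)$ components are trees. In particular, \emph{there are $o(n)$
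vertices with $d(v)=0$}. Denote by $\La$ the number of leaves.
From~\eqref{eq:sums}, we get
\begin{equation}\label{eq:branch}
\sum_{d(v)\ge3}\bigl(d(v)-2\bigr)\,=\,\La+o(n).
\end{equation}

\subsection{Leaves and fans}
A shoulder is called \emph{flat} if its angle is $\pi-O(\al)$.

\begin{lemma}\label{l:leaf}
If a sector has two flat shoulders, then its vertex is a leaf. Conversely, all
but $o(n)$ leaves have two flat shoulders.
\end{lemma}

\begin{proof}
Two flat shoulders leave an angle $O(\al)$ for the other corners at their
vertex, while every sector has angle $\gg\al$. This proves the first part.

For a leaf $v$, let $m(v)$ be the number of tips at $v$, and let $p(v)$ be the
sum of $\theta(e)$ over the long edges at~$v$. We have $\sum m(v)\le n$,
$\sum p(v)=o(n)$ and $\sum\ka(v)\le4\pi$. Fix $\ve>0$. For large $n$, all but
$2\ve n$ leaves satisfy
$$
m(v)\le1/\ve,\qquad p(v)\le1/2,\qquad \ka(v)\le1/2.
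$$
Let $\pi-t$ and $\pi-t'$ be the angles of the shoulders at such a leaf. Then
$t+t'=\ka(v)+m(v)\al\le1$. One can pass between any two faces at $v$ by
crossing only long edges at~$v$. So Lemma~\ref{l:flat} applies to the
spherical link of $v$, with $p=p(v)$. It gives $\ka(v)\le(t+t')/4$, and hence
$t+t'\le2\al/\ve$. For large $n$, this is possible only if both shoulders are
flat.
\end{proof}

We say that a face is \emph{fanned} if its tip lies between two other tips, in
the cyclic order of corners at their vertex. Along each long side of a fanned
face, the tip is next to a tip, and so the shoulder is next to a shoulder.
Thus \emph{both shoulders of a fanned face lie in sectors without tips}. In
particular, they are not at leaves.

\begin{lemma}\label{l:fan}
If $\sum_{v\in H}d(v)=o(n)$, then at least $cn$ faces are fanned.
\end{lemma}

\begin{proof}
In each sector, all but at most four corners are tips of fanned faces. If
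$d(v)=0$, then all corners at $v$ are such tips. Now use Lemma~\ref{l:heavy}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:pent}}
Suppose there is a sequence as in~$\S$\ref{ss:conv} with $k=5$. Write
$F=[ABCC'D]$.

\smallskip
\noindent\textbf{First case.} Suppose both shoulders are flat. By
Lemma~\ref{l:leaf}, every open sector is at a leaf. So there are $n$ leaves,
and they use all shoulders and all $n$ tips. By~\eqref{eq:V}, there are
$n/2+2$ other vertices. They carry the $2n$ inner corners and nothing else.

The sides $BC$ and $C'D$ have a leaf as an endpoint, while the side $CC'$ does
not. Thus, around a vertex which is not a leaf, the edges which end at leaves
alternate with those which do not. The degree of this vertex is even, and so
at least four. We obtain $2n\ge4(n/2+2)$, a contradiction.

\smallskip
\noindent\textbf{Second case.} Suppose one of the shoulders, say $D$, is not
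flat. Let $\La_B\le n/2$ be the number of leaves with sector~$BB$. By
Lemma~\ref{l:leaf}, we have $\La=\La_B+o(n)$. Note that $\xi(v)=-1$ at the
leaves, that $\xi(v)\le0$ when $d(v)\in\{0,2\}$, and that for $d(v)\ge3$ we
have
$$
\xi(v)\,\le\, d(v)\,=\,3\bigl(d(v)-2\bigr)-2\bigl(d(v)-3\bigr).
$$
Equations~\eqref{eq:sums} and~\eqref{eq:branch} now give
$$
n\,\le\,2\La_B\,-\,2\sum_{d(v)\ge3}\bigl(d(v)-3\bigr)\,+\,o(n).
$$
Therefore, $\La_B=n/2-o(n)$, and the sum on the right is~$o(n)$. The first
conclusion says that all but $o(n)$ corners $B$ are at leaves. Hence only
$o(n)$ faces are fanned. The second gives
$\sum_{v\in H}d(v)\le3|H|+o(n)=o(n)$. This contradicts Lemma~\ref{l:fan}.
\ $\sq$

\section{Quadrilaterals}\label{s:quad}

It suffices to show that every sequence as in~$\S$\ref{ss:conv} with $k=4$
contains an isohedral trapezohedron. Write $F=[ABCD]$, where $B\ge D$. We have
\begin{equation}\label{eq:quad}
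B+C+D\,=\,2\pi-\al.
\end{equation}
Since $C\gg\al$, the shoulders cannot both be flat. Thus $D$ is not flat.

We use the following observations several times. If there is a sector $BD$
without tips, then $|AB|=|AD|$. If $|AB|=|AD|$ and $|BC|=|CD|$, then $F$ is a
kite and $B=D$.

\subsection{Ruling out a flat shoulder}

\begin{lemma}\label{l:quad-fan}
At least $cn$ faces are fanned.
\end{lemma}

\begin{proof}
A \emph{hair} is the short edge of a leaf with sector~$BB$. It is the side
$BC$ in both its faces. Remove from $G$ all these leaves and their hairs, and
let $d'(v)$ be the degree in the remaining graph. The equality
$\sum(d'(v)-2)=-4$ still holds, with the sum taken over the remaining
vertices.

At a remaining vertex, a hair lies between two corners~$C$. The other edges of
these corners are sides $CD$, so they are not hairs. Hence $d(v)\le2d'(v)$. If
$d'(v)=1$, then there is no hair at $v$, since otherwise $\deg v=2$. Thus a
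vertex with $d'(v)\le1$ either has $d(v)=0$, or is a leaf with a shoulder~$D$.
By~$\S$\ref{ss:sectors} and Lemma~\ref{l:leaf}, there are $o(n)$ such
vertices.

It follows that the sum of $d'(v)-2$ over the vertices with $d'(v)\ge3$
is~$o(n)$. Therefore $\sum_{v\in H}d(v)=o(n)$, and Lemma~\ref{l:fan} applies.
\end{proof}

\begin{lemma}\label{l:quad-flat}
The shoulder $B$ is not flat.
\end{lemma}

\begin{proof}
Suppose $t:=\pi-B=O(\al)$. Let $v$ be the vertex at the corner $B$ of a fanned
face. This vertex is not a leaf, so by Lemma~\ref{l:leaf} the corner lies in a
sector $BD$, which has no tips. Hence $|AB|=|AD|$ and
$$
D\,>\,\angle ADB\,=\,(\pi-\al)/2.
$$
Then $B+3D>2\pi$, so there is no other open sector at~$v$. By~\eqref{eq:quad},
the corners at $v$ are exactly $B$, $C$ and~$D$.

Let $e$ be the long edge at~$v$. Rotate the face with the corner $B$ around
$e$ through the angle $\theta(e)$, so that the two faces of $e$ are unfolded
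into one plane. The direction of its short side at $v$ moves by at most
$t\,\theta(e)$. Before the rotation, the angle between the two short sides at
$v$ is~$C$. After the rotation it is $2\pi-B-D=C+\al$; this number is less
than $\pi$ since $D\gg\al$. Thus $\theta(e)\ge\al/t\ge c$.

By Lemma~\ref{l:quad-fan}, this holds for at least $cn$ long edges, which
contradicts Lemma~\ref{l:dihedral}.
\end{proof}

\subsection{Finding the equator}
Call a vertex \emph{plain} if it has exactly two sectors, one open and one
closed. No shoulder is flat, so $\La=o(n)$. By~\eqref{eq:branch}, all but
$o(n)$ sectors are at vertices with $d(v)=2$. Such a vertex is either plain,
with $\xi(v)=0$, or has $\xi(v)=-2$. Since $\sum\xi(v)=0$, all but $o(n)$
sectors are at plain vertices.

By Lemma~\ref{l:quad-fan}, some fanned face has its corner $B$ at a plain
vertex. The corners at this vertex are either $B,C,D$ or $B,B,C$. In the first
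case $|AB|=|AD|$. In the second case $2B+C<2\pi$, so $B-D<\al$
by~\eqref{eq:quad}. In both cases, we conclude:
\begin{equation}\label{eq:near}
\text{if }\ |BC|=|CD|,\ \text{ then }\ B-D<\al.
\end{equation}
We can now pass from estimates to an exact statement.

\begin{lemma}\label{l:cycle}
Some component of $G$ is a cycle of plain vertices.
\end{lemma}

\begin{proof}
Plain vertices exist and have $d(v)=2$. So it suffices to show that their
neighbors in $G$ are plain. By Lemma~\ref{l:quad-flat} we have $\pi-B>\al$,
that is,
\begin{equation}\label{eq:CD}
C+D>\pi.
\end{equation}
An open sector has angle at least~$2D$. Hence a vertex with an open sector has
at most one closed sector.

A \emph{hub} is a vertex at which all corners are~$C$. If there are no hubs,
then $\xi(v)\le0$ for all~$v$. By~\eqref{eq:sums}, we get $\xi(v)=0$ for all
$v$, so every vertex with $d(v)\ge1$ is plain.

Suppose there is a hub. We claim that $D>\pi/2$. If the hub has degree at
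least four, then $C<\pi/2$, and the claim follows from~\eqref{eq:CD}. Suppose
it has degree three. Then $C<2\pi/3$. The lengths $|BC|$ and $|CD|$ alternate
around the hub, so they are equal. By~\eqref{eq:near}, we have
$$
2D\,>\,B+D-\al\,=\,2\pi-2\al-C\,>\,\pi,
$$
as claimed.

Thus no vertex has two open sectors, and every vertex with $d(v)\ge1$ is a
hub, a leaf, or plain. Each short side has the corner $C$ at one endpoint and
a shoulder at the other. So an edge which starts at a hub ends between two
shoulders, and an edge of $G$ which starts at a leaf ends between two
corners~$C$. Neither can end at a plain vertex.
\end{proof}

\subsection{Proof of Theorem~\ref{t:quad}}
Let $Z$ be the cycle from Lemma~\ref{l:cycle}. We first show that there are no
tips at its vertices. For sectors $BB$ and $BD$, this follows
from~\eqref{eq:quad} and $B\ge D$. Suppose a plain vertex has a sector $DD$
with $m\ge1$ tips. Its two short edges have length $|CD|$ and bound a
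corner~$C$, so $|BC|=|CD|$. The curvature at this vertex is
$$
2\pi-2D-C-m\al\,=\,(B-D)-(m-1)\,\al\,>\,0.
$$
By~\eqref{eq:near}, we get $m=1$ and $B>D$. But then both edges at this tip
have length $|AD|$. So $F$ is a kite and $B=D$, a contradiction.

Therefore, all vertices of $Z$ have degree three. Each face along $Z$ contains
two consecutive edges of~$Z$. Two consecutive faces on the same side of $Z$
share a long edge, so their tips are at the same vertex. Hence the faces on
each side of $Z$ close up around a common tip. Together they form a closed
surface, which must be the whole boundary of~$P$. We conclude that $P$ is a
trapezohedron, with the cycle $Z=[v_1\ldots v_n]$.

Next, we show that $|AB|=|AD|$. This is clear if there is a sector~$BD$.
Otherwise, half of the sectors along $Z$ are $BB$ and half are $DD$, and
$|BC|=|CD|$. Take an edge of $Z$ which joins vertices of these two kinds, and
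let $\psi$ be its dihedral angle. The spherical links of its endpoints are
isosceles triangles with base $C$ and base angle~$\psi$. Their legs are $B$
and $D$, respectively. Thus
$$
\cos\psi\,=\,\tan(C/2)\,\cot B\,=\,\tan(C/2)\,\cot D,
$$
and $B=D$. Since the triangle $[BCD]$ is isosceles, we get
$\angle ABD=\angle ADB$, and again $|AB|=|AD|$.

So all long edges have the same length, and the lengths $|BC|$ and $|CD|$
alternate along~$Z$. The maps $v_i\mapsto v_{i+2}$ and $v_i\mapsto v_{1-i}$
extend to combinatorial automorphisms of $P$ which preserve the edge lengths.
On each face, such an automorphism either preserves the labels, or exchanges
$B$ and~$D$. The latter is possible only when $F$ is a kite. In both cases the
face is mapped by a congruence. By Cauchy's rigidity theorem, a combinatorial
equivalence of convex polytopes which is a congruence on every face is induced
by an isometry, see e.g.~\cite{Ale}. The two isometries generate a group which
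is transitive on the vertices of~$Z$. Each of these vertices is the corner $C$
of exactly one face, so $P$ is isohedral. \ $\sq$

\section{Triangles}\label{s:tri}

\subsection{Vertices of high degree}
We begin with a lemma which does not use Section~\ref{s:shape}.

\begin{lemma}\label{l:dense}
For every $M$ there is $R(M)$ with the following property. In a monohedron
with triangular faces and graph diameter greater than $R(M)$, every vertex is
within graph distance $R(M)$ of a vertex of degree greater than~$M$.
\end{lemma}

\begin{proof}
Suppose not. Then there is a sequence of monohedra with graph diameters
tending to infinity, and with balls of radii tending to infinity in which all
degrees are at most~$M$. Pass to a subsequence in which the same vertex types
of degree at most $M$ occur, and the same pairs of sides of $F$ have equal
lengths. Let $F_0$ be the face of its first member.

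For each radius there are finitely many labeled balls with degrees at
most~$M$. So, along a further subsequence, our balls converge to an infinite
connected triangulated surface without boundary, with labeled corners. Give
each of its triangles the metric of~$F_0$. The side lengths match, and the
resulting metric is complete. Every vertex has one of the types which occur in
the first member of the sequence. Thus the curvatures of all vertices are
bounded below by a positive constant.

Round off the cone points, keeping the curvature nonnegative. We obtain a
complete noncompact surface with nonnegative curvature and infinite total
curvature. By the Cohn-Vossen inequality~\cite{CV}, the total curvature of a
complete noncompact surface with nonnegative curvature is at most $2\pi$, a
contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{t:diam}}
Suppose there is a sequence of monohedra whose graph diameters tend to
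infinity. Trapezohedra have graph diameter~$3$. By Theorems~\ref{t:pent}
and~\ref{t:quad}, we can therefore assume that $k=3$. In the notation
of~$\S$\ref{ss:sectors}, we have $F=[ABD]$, where
$$
B\,\ge\, D\,\gg\,\al\qquad\text{and}\qquad B+D=\pi-\al.
$$
Denote by $(n_A,n_B,n_D)$ the type of a vertex~$v$. All sectors are open, so
$n_B+n_D=2d(v)$.

\smallskip
\noindent\textbf{First case.} Suppose $D\to0$. Then the three sides of $F$
have different lengths, and $n_B\le2$ at every vertex. By~\eqref{eq:V}, we
have $\sum_v(2-n_B)=4$. So at most four vertices have $n_B<2$, and we call
them \emph{special}. At every other vertex, $n_D$ is even and
$$
\ka(v)\,=\,(2-n_A)\,\al+(2-n_D)\,D\,>\,0.
$$
Hence $n_D\in\{0,2\}$. If $n_D=0$, then $v$ is a leaf with sector~$BB$. If
$n_D=2$, then $n_A\le1$. The edges of length $|AB|$ pair up the corners $A$
and $B$ at $v$, so $n_A+n_B$ is even and $n_A=0$. Since $|AB|\ne|AD|$, the two
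sectors at $v$ are $BB$ and~$DD$. We call such a vertex \emph{straight}.

The short edge of a leaf with sector $BB$ ends between two corners~$D$. This
can happen only at a special vertex. Consequently, a straight vertex lies
either on a cycle in $G$ of straight vertices, or on a path in $G$ with
straight interior vertices and special endpoints. Consecutive faces on one
side of this cycle or path share a long edge, so they all have their tips at
one vertex. In the case of a cycle, $P$ is a bipyramid and has graph
diameter~$2$. Otherwise, every vertex of $P$ is within distance~$2$ of a
special vertex. In both cases the diameter is bounded, a contradiction.

\smallskip
\noindent\textbf{Second case.} Suppose $D\ge c$. Then $d(v)$ is bounded, so
the vector
$$
z(v)\,:=\,\bigl(2-d(v),\,n_B-n_D\bigr)\,\in\,\zz^2
$$
takes finitely many values. We can assume that the set of these values is the
same for all members of the sequence. By~\eqref{eq:sums}, we have
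$\sum_vz(v)=(4,0)$. Consider the linear function
$\rho(x,y):=\pi x-(B-D)\,y/2$, which varies along the sequence. A direct
calculation gives
$$
\rho\bigl(z(v)\bigr)\,=\,\ka(v)+\bigl(n_A-d(v)\bigr)\al.
$$
The right side is at least $-d(v)\al$. So we can assume that each value $z$ is
either \emph{small}, with $|\rho(z)|=O(\al)$, or \emph{large}, with
$\rho(z)\gg\al$. The same formula shows that vertices with small $z(v)$ have
degrees bounded by a constant~$M$.

Let $W\subseteq\rr^2$ be the linear span of the small values. We have
$|\rho|=O(\al)$ at every fixed point of $W$, and $\rho\gg\al$ on the convex
hull of the large values. Thus this convex hull is disjoint from~$W$. Choose a
linear function $\lambda$ which vanishes on $W$ and is at least~$1$ on all
large values. Summing over the vertices, we see that at most $\lambda(4,0)$ of
them have large~$z(v)$.

So the number of vertices of degree greater than $M$ is bounded. By
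Lemma~\ref{l:dense}, the graph of $P$ is covered by a bounded number of balls
of radius $R(M)$. Since this graph is connected, its diameter is bounded, a
contradiction. \ $\sq$

\section{Big picture}\label{s:big}

\subsection{Intrinsic examples}\label{ss:big-intr}
Theorem~\ref{t:pent} cannot be proved from side lengths and positive curvature
alone. Fix $m\ge3$, and choose $0<\al<1/m$ and $\al/2<t<\al$. Take a
mirror-symmetric pentagon with four unit sides and a short base. Let its angle
opposite to the base be $\al$, and let the two adjacent angles be $\pi-t$.

Arrange $m$ copies around a common tip, and insert the tip of another copy
into each of the $m$ notches. Glue two such caps together, so that the bases
of the first $m$ pentagons in each cap meet the bases of the inserted
pentagons in the other. The result is a sphere glued from $4m$ congruent
pentagons, with vertices of curvatures
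$$
2\pi-m\al,\qquad 2t-\al\qquad\text{and}\qquad\al-t.
$$
All three are positive. By Alexandrov's theorem~\cite{Ale}, this sphere is
isometric to the surface of a convex polytope, possibly degenerate.
Theorem~\ref{t:pent} implies that for large $m$, the pentagons cannot be its
faces.

\subsection{Sporadic monohedra}
The deltoidal and the pentagonal hexecontahedra show that $N_4,N_5\ge60$. Our
arguments pass to subsequences many times and give no explicit upper bounds.

\begin{question}
Do Theorems~\ref{t:pent} and~\ref{t:quad} hold with $N_4=N_5=60$?
\end{question}

\subsection{Limit shapes}
For triangles, Proposition~\ref{p:spike} and Theorem~\ref{t:diam} stop short
of a classification. The following two questions seem to be the natural next
steps.

\begin{question}
Is the number of combinatorial types of monohedra with $n$ triangular faces
bounded by a polynomial in~$n$?
\end{question}

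\begin{question}
Which convex bodies are Hausdorff limits of monohedra with $n\to\infty$?
\end{question}

\section{Final remarks}\label{s:fin}

\subsection{}\label{ss:fin-hist}
The problem of the number of faces of a monohedron goes back to a question of
Steinhaus, studied by Gr\"unbaum~\cite{Gru}. Problem~B22 in~\cite{CFG} is
stated for triangles, and is then posed for $k$-gons. Monohedra with isosceles
faces were studied by Goldberg, Malkevitch~\cite{Mal} and
Eppstein~\cite{Epp}; we refer to~\cite{Epp} for the history. Recently,
Georgiou~\cite{Geo} found the least number of faces for every triangle, and
left the case of $k$-gons open.

The closest earlier results are those of Eppstein. He proves that monohedra
with many isosceles faces have sharp apex angles, bounded graph diameter, and
dominating sets of bounded size. Proposition~\ref{p:spike} and
Theorem~\ref{t:diam} extend the first two statements to all monohedra. We make
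no claim about the third.

\subsection{}
For edge-to-edge tilings of the round sphere by congruent polygons, see the
classifications in~\cite{CLY,LY} and the references there. These results do
not apply to monohedra, since the central projections of congruent faces need
not be congruent. The last step in the proof of Theorem~\ref{t:quad} has a
spherical counterpart, due to Akama and Sakano~\cite{AS}. They show that a
tiling by congruent convex quadrilaterals with the graph of a trapezohedron is
isohedral.

\subsection{}
Averaging over vertex types, as in Lemma~\ref{l:heavy}, is a standard device
in the theory of tilings. It is the starting point of Rao's work on convex
pentagons which tile the plane~\cite{Rao}. Lemma~\ref{l:dense} is a variation
on the finiteness theorems for planar graphs with positive combinatorial
curvature, see e.g.~\cite{DM}.

\end{document}
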